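\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{thm}{Theorem}

\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\R{{\mathbb R}}
\def\ind{{\mathbb I}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\Imix{\widehat I^{(N)}_{\rm mix}}
\def\Iksg{\widehat I^{(N)}_{\rm KSG}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Bino}{Bino}

\title{Estimating Mutual Information for Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mutual information is commonly estimated with the $k$-nearest neighbor method of Kraskov, St\"ogbauer and Grassberger (KSG), which Gao, Kannan, Oh and Viswanath adapted to discrete-continuous mixtures. The known consistency theorems for these estimators restrict both the distribution and the choice of $k$. We show that no assumption on the distribution is needed, and we find the exact range of $k$. The mixture estimator, computed from $N$ samples, converges almost surely to the mutual information of every distribution on $\R^{d_x}\times\R^{d_y}$ if and only if $k\to\infty$ and $k/N\to0$. The KSG estimator, with the same rule for repeated samples, does so if and only if $k/N\to0$; in particular it does so for every fixed $k\ge1$. The mutual information may be infinite. When it is finite, convergence also holds in every $L^q$, $q<\infty$. We further compute the limit of the mixture estimator for fixed $k$, and prove that its worst-case variance has exact order $(k/N)\log^2(N/k)$.
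\end{abstract}

\section{Introduction}

Mutual information $I(X;Y)$ is defined for every pair of random vectors. They may have a density, have atoms, or live on a manifold or a fractal. This generality is a main reason for its use in feature selection and in learning graphical models, where the type of the distribution is seldom known. One would like an estimator that is valid in the same generality.

The most widely used nonparametric estimator is the KSG estimator~\cite{KSG}. For each sample it finds the distance to the $k$-th nearest neighbor in the joint space, and counts the samples within that distance in each marginal space. Gao, Kannan, Oh and Viswanath~\cite{GKOV} observed that these counts estimate a Radon--Nikodym derivative, and designed a version for mixtures. Their main theorem gives asymptotic unbiasedness when $I(X;Y)$ is finite, there are finitely many atoms, $k\to\infty$ and $k\log N/N\to0$. For $L^2$ consistency they also require $(k\log N)^2/N\to0$. In practice $k$ is a small constant, and for that choice the existing consistency theorems assume a smooth joint density~\cite{GOV,ZL}.

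In this paper we remove all assumptions on the distribution, strengthen the conclusion to almost sure convergence, and give conditions on $k$ that are necessary and sufficient. For the estimator of~\cite{GKOV} they are $k\to\infty$ and $k/N\to0$. For the KSG estimator the only condition is $k/N\to0$, so even $k=1$ works for every distribution. We identify the bias that separates the two estimators when $k$ is fixed. We also replace the variance bound $O((k\log N)^2/N)$ of~\cite{GKOV} by one of optimal order, which tends to zero whenever $k/N\to0$.

Section~\ref{sec:def} fixes the setting. Section~\ref{sec:est} reviews earlier results and defines the estimators. Section~\ref{sec:main} states the theorems and outlines the arguments, and Section~\ref{sec:ex} gives examples. Complete proofs are in the appendix.

\section{Problem Formulation}
\label{sec:def}

Let $\cX=\R^{d_x}$ and $\cY=\R^{d_y}$ carry arbitrary norms, and put $d=d_x+d_y$. On $\cX\times\cY$ we use the norm $\|(x,y)\|=\max\{\|x\|,\|y\|\}$. In each of these spaces, $B(z,r)$ is the closed ball and $B^\circ(z,r)$ is the open ball, with the convention $B^\circ(z,0)=\{z\}$. We observe i.i.d.\ samples $Z_i=(X_i,Y_i)$, $1\le i\le N$, from a Borel probability measure $P$ with marginals $P_X$ and $P_Y$. Let $Q=P_X\times P_Y$.

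\begin{definition}
The mutual information is $I(X;Y)=\int\log\frac{dP}{dQ}\,dP\in[0,\infty]$ if $P\ll Q$, and $I(X;Y)=\infty$ otherwise. An estimator is \emph{universally consistent} if, for every $P$, it converges to $I(X;Y)$ almost surely, and also in $L^q$ for all $q<\infty$ whenever $I(X;Y)<\infty$.
\end{definition}

No estimator has a rate of convergence in this generality, even when $X=Y$ is discrete~\cite{AK}.

\section{Estimators of Mutual Information}
\label{sec:est}

\subsection{Review of Previous Works}

{\em Continuous data}: Gao, Oh and Viswanath~\cite{GOV} proved convergence in probability for a version of the KSG estimator with fixed $k>\max\{d_x/d_y,d_y/d_x\}$. They assume a joint density with bounded Hessian and bounded conditional densities. Rates under smoothness assumptions appear there and in Zhao and Lai~\cite{ZL}. Gorle and Weissman~\cite{GW} use a marked Poisson limit to find the bias for Gaussian channels that degenerate as $N$ grows. Strong consistency is known for a different family of estimators, based on data-dependent partitions~\cite{SN}.

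{\em Mixed random variables}: Ross~\cite{Ross} proposed a nearest neighbor estimator for one discrete and one continuous variable, and Bulinski and Kozhevin~\cite{BK} analyzed a conditional entropy estimator in that model with growing $k$. General mixtures were first treated in~\cite{GKOV}. Rahimzamani et al.~\cite{RAVK} considered multivariate information measures under the same hypotheses as~\cite{GKOV}. Mesner and Shalizi~\cite{MS} changed the treatment of ties. Their consistency theorem allows $k\to\infty$ with $k/N\to0$, but requires a bounded Radon--Nikodym derivative and a nowhere dense set of atoms. The last two papers also address conditional mutual information, which we do not study.

{\em Entropy without smoothness}: Devroye and Gy\"orfi~\cite{DG} showed that, for densities of finite entropy, the Kozachenko--Leonenko estimator is $L^1$ consistent exactly when $\E\log(1+\|X\|)<\infty$. We take from their paper and from~\cite{BD} the idea of dominating a local estimate by a maximal function.

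\subsection{Mixed Regime}

Three difficulties arise when $P$ is arbitrary.

First, a sphere of positive radius can have positive mass. The $k$-nearest neighbor ball may then contain far more than $k$ samples, as noted in~\cite{MS}. Its mass need not follow the Beta law used in~\cite{GKOV}.

Second, a single summand of the estimator can be of order $\log N$. An exceptional set of small fixed mass, such as Egorov's theorem provides, therefore cannot simply be discarded. We need an integrable envelope that does not depend on $N$. Because of these two points, our proofs do not rely on the consistency theorems cited above.

Third, suppose that $k$ is fixed, $X$ is discrete and $Y$ is continuous. Then the count in the $Y$-space stays bounded in probability, so the exact function applied to that count affects the limit.

\subsection{The Estimators}

Fix $1\le k\le N-1$, and let $\rho_i$ be the $k$-th smallest of the distances $\|Z_j-Z_i\|$, $j\neq i$. Put
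\begin{gather*}
m_i=\#\{j\ne i:Z_j=Z_i\},\qquad \tilde k_i=\max\{k,m_i\},\\
n_{x,i}=\#\{j\ne i:X_j\in B(X_i,\rho_i)\},\qquad
n^\circ_{x,i}=\#\{j\ne i:X_j\in B^\circ(X_i,\rho_i)\},
\end{gather*}
and define $n_{y,i}$ and $n^\circ_{y,i}$ in the same way. With $\psi$ the digamma function, the two estimators are
\begin{align}
\Imix&=\frac1N\sum_{i=1}^N\Big(\psi(\tilde k_i)+\log N-\log(n_{x,i}+1)-\log(n_{y,i}+1)\Big),\label{eq:mix}\\
\Iksg&=\frac1N\sum_{i=1}^N\Big(\psi(\tilde k_i)+\psi(N)-\psi(n^\circ_{x,i}+1)-\psi(n^\circ_{y,i}+1)\Big).\label{eq:ksg}
\end{align}
Formula~\eqref{eq:mix} is Algorithm~1 of~\cite{GKOV}. Formula~\eqref{eq:ksg} is exactly the first estimator of~\cite{KSG} when all $\rho_i>0$, which holds almost surely if $P$ has no atoms. When $\rho_i=0$ it counts coinciding samples, following~\cite{GKOV}. We write $\xi_i$ for the $i$-th summand of either formula.

\section{Proof of Consistency}
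\label{sec:main}

\begin{thm}
\label{thm:main}
Let $k=k_N$ be any sequence with $1\le k_N\le N-1$.
\begin{enumerate}
\item $\Imix$ is universally consistent if and only if $k_N\to\infty$ and $k_N/N\to0$.
\item $\Iksg$ is universally consistent if and only if $k_N/N\to0$.
\end{enumerate}
In each case, if the condition fails, then there is a $P$ with $I(X;Y)<\infty$ for which the estimator does not even converge to $I(X;Y)$ in probability.
\end{thm}

\begin{proof}[Sketch]
The summand $\xi_i$ estimates $\log(P(B)/Q(B))$ for a small random ball $B$ around $Z_i$, and this ratio converges as the ball shrinks. The following lemma shows that ties eventually stop mattering.

\begin{lemma}
\label{lem:ties}
Let $\mu$ be a Borel probability measure on a finite-dimensional normed space. For $\mu$-almost every $z$,
\[
\lim_{r\downarrow0}\frac{\mu(B^\circ(z,r))}{\mu(B(z,r))}=1 .
\]
\end{lemma}

A maximal inequality comparing closed with open balls gives an integrable envelope both for the logarithm of the ratio and for the effect of ties. This yields convergence of the mean; for fixed $k$ we also need a Poisson limit. Concentration follows from bounded differences when $k\le N^{1/3}$. For larger $k$ we trap the estimator between two averages of independent variables. The full proof is in Appendix~\ref{app:main}.
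\end{proof}

We next describe $\Imix$ for fixed $k$. Let $\Omega$ be the set of $(x,y)$ such that exactly one of $x,y$ is an atom of its marginal. On $\Omega$, put $\pi(x,y)=\Pr(X=x\mid Y=y)$ if $x$ is the atom, and $\pi(x,y)=\Pr(Y=y\mid X=x)$ if $y$ is. For $0<p\le1$, let $T_{k,p}$ be the number of independent Bernoulli$(p)$ trials needed to obtain $k$ successes, and set
\[
\beta_k(p)=\E\big[\log(T_{k,p}+1)-\psi(T_{k,p})\big].
\]
Since $1/m<\log(m+1)-\psi(m)<2/m$ and $\E T_{k,p}=k/p$, we have $p/k\le\beta_k(p)\le2/k$.

\begin{thm}
\label{thm:fixed}
For every fixed $k\ge1$ and every $P$,
\[
\Imix\longrightarrow I(X;Y)-\int_\Omega\beta_k(\pi)\,dP
\]
almost surely, and in $L^q$ for all $q<\infty$ if $I(X;Y)<\infty$. In the latter case the limit equals $I(X;Y)$ if and only if $P(\Omega)=0$.
\end{thm}

This is proved together with Theorem~\ref{thm:main}. Our last result is a finite-sample bound.

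\begin{thm}
\label{thm:var}
There is a constant $C$ depending only on $d$ such that, for all $1\le k\le N-1$,
\[
\sup_P\Var\big[\Imix\big]\le C\,\frac kN\log^2\frac{eN}{k}.
\]
There are absolute constants $c,c_0>0$ such that the supremum is at least $c\,\frac kN\log^2\frac{eN}{k}$ whenever $k\le c_0N$.
\end{thm}

\begin{proof}[Sketch]
One sample can change about $k$ radii, which is why a direct use of the Efron--Stein inequality gives $k^2$. We split the logarithm of a marginal count into a monotone function of the radius and an error of order $k^{-1/2}$, and apply Efron--Stein to the error. The monotone part is a mixture of indicators that a ball contains fewer than $k$ other samples. These are negatively correlated for disjoint balls, and only $O(kN)$ pairs of such sparse balls intersect. The lower bound comes from about $N/k$ atoms of mass $k/N$. The full proof is in Appendix~\ref{app:var}.
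\end{proof}

\section{Examples}
\label{sec:ex}

{\bf Example I.} Let $X=Y$ be Poisson. There are infinitely many atoms and $dP/dQ$ is unbounded, so even this case lies outside the hypotheses of~\cite{GKOV,RAVK,MS}. Theorem~\ref{thm:main} covers it. It also covers dense sets of atoms, singular continuous laws, and discontinuous densities with arbitrarily heavy tails. If $X=Y$ has no atoms, both estimators tend to $\infty$ almost surely under the conditions of the theorem.

\medskip\noindent
{\bf Example II.} Experiment~I of~\cite{GKOV} mixes a bivariate Gaussian with four atoms. Here $P(\Omega)=0$, so both estimators are consistent for every fixed $k$.

\medskip\noindent
{\bf Example III.} In Experiment~II of~\cite{GKOV}, $X$ is uniform on $\{0,\dots,m-1\}$ and $Y$ is conditionally uniform on $[X,X+2]$. Then $P(\Omega)=1$, and $\pi$ equals $1$ with probability $1/m$ and $1/2$ otherwise. For fixed $k$, formula~\eqref{eq:mix} therefore underestimates $I(X;Y)$ in the limit by
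\[
\frac1m\beta_k(1)+\frac{m-1}{m}\beta_k(1/2)\ge\frac{m+1}{2mk},
\]
while formula~\eqref{eq:ksg} is consistent.

\section*{Appendix}
\appendix

Throughout, $\gamma=5^d+1$. The letter $C$ denotes constants depending at most on $d$, and $C_q$ denotes constants depending only on $q$. We often use
\[
0<\log m-\psi(m)<1/m,\qquad \psi(m+1)-\psi(m)=1/m\qquad(m\ge1).
\]
In particular $|\xi_i|\le\Lambda:=2\log N+2$ for both estimators. Suprema over radii of jointly Borel functions are universally measurable, which suffices for all integrals below.

We use the Lebesgue--Besicovitch differentiation theorem, which holds for every norm on $\R^d$ \cite[2.8.9, 2.8.18 and \S2.9]{Fed}. It states the following for finite Borel measures $\mu$ and $\nu$. As $r\downarrow0$, the ratio $\nu(B(z,r))/\mu(B(z,r))$ converges $\mu$-a.e.\ to the density of the absolutely continuous part of $\nu$ with respect to $\mu$. Also, if $g$ is a bounded Borel function with values in a finite-dimensional space, then $\mu$-a.e.\ $z$ is a Lebesgue point of $g$: the $\mu$-average of $|g-g(z)|$ over $B(z,r)$ tends to $0$.

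\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:fixed}}
\label{app:main}

We treat the two estimators together and write $\widehat I$ for either one. In Steps 1--4 we assume $k/N\to0$. The lemmas are proved after the main argument.

\paragraph{Step 1: ratios of ball masses.}
For $z=(x,y)$ in the support of $P$, write
\[
F(r)=P(B(z,r)),\qquad F_X(r)=P_X(B(x,r)),\qquad F_Y(r)=P_Y(B(y,r)),
\]
and let $F^\circ,F_X^\circ,F_Y^\circ$ be the masses of the corresponding balls $B^\circ$. For $r>0$ put
\[
\lambda(r)=\log\frac{F(r)}{F_X(r)F_Y(r)}=\log\frac{P(B(z,r))}{Q(B(z,r))},\qquad
\tau(r)=\log\frac{F(r)}{F^\circ(r)},
\]
and let $\tau(0)=0$. For $0<r\le\infty$, let $\lambda^+_r(z)$ and $\lambda^-_r(z)$ be the supremum and infimum of $\lambda(s)$ over finite $s\in(0,r]$. Let $\tau_r(z)$ be the supremum of $\tau(s)$ over the same range. Since $\lambda(s)\to0$ as $s\to\infty$, we have $\lambda^-_\infty\le0\le\lambda^+_\infty$.

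Differentiating $Q$ with respect to $P$ shows that $\iota(z)=\lim_{r\downarrow0}\lambda(r)$ exists in $(-\infty,\infty]$ for $P$-a.e.\ $z$. If $P\ll Q$, then $\iota=\log(dP/dQ)$. Otherwise $\iota=\infty$ on a set of positive $P$-measure.

\begin{lemma}
\label{lem:max}
Let $\mu,\nu$ be Borel probability measures on a normed space of dimension at most $d$. For $t>0$,
\[
\mu\big\{z:\ \nu(B(z,r))\ge t\,\mu(B^\circ(z,r))\text{ for some }r>0\big\}\le\gamma/t .
\]
\end{lemma}

Taking $(\mu,\nu)=(P,P)$, $(P,Q)$ and $(Q,P)$ gives, for $s>0$,
\begin{equation}
P(\tau_\infty>s)\le\gamma e^{-s},\qquad P(\lambda^-_\infty<-s)\le\gamma e^{-s},\qquad Q(\lambda^+_\infty>s)\le\gamma e^{-s}.
\label{eq:tails}
\end{equation}
So $\tau_\infty$ and $\lambda_\infty^-$ are $P$-integrable, and $I(X;Y)=\int\iota\,dP$ in all cases. If $I(X;Y)<\infty$, then
\[
P(\lambda^+_\infty>2s)\le P(\iota>s)+e^sQ(\lambda_\infty^+>2s)\le P(\iota>s)+\gamma e^{-s},
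\]
so $\lambda^+_\infty$ is $P$-integrable too.

Call a point $z$ of the support \emph{regular} if, as $r\downarrow0$:
\begin{itemize}
\item[(R1)] $\lambda(r)\to\iota(z)>-\infty$;
\item[(R2)] $F^\circ/F$, $F^\circ_X/F_X$ and $F^\circ_Y/F_Y$ tend to $1$;
\item[(R3)] if $x$ is an atom of $P_X$, then $P(\{x\}\times B(y,r))/F(r)\to1$, and symmetrically if $y$ is an atom of $P_Y$.
\end{itemize}
Almost every point is regular. Indeed, (R2) is Lemma~\ref{lem:ties} for $P$, $P_X$ and $P_Y$. Condition (R3) is the Lebesgue point property for the indicators of countably many sets $\{x\}\times\cY$ and $\cX\times\{y\}$. At a regular point $\tau_\infty$ and $\lambda_\infty^-$ are finite, and so is $\lambda_\infty^+$ if $\iota(z)<\infty$.

\paragraph{Step 2: a single summand.}
Condition on $Z_1=z$ with $z$ regular. Write $\Pr_z$ and $\E_z$ for the conditional law and expectation, and drop the index $1$ from $\xi$, $\rho$ and the counts.

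Let $F^{-1}(u)=\inf\{r\ge0:F(r)\ge u\}$. On an enlarged probability space we may write $\|Z_j-z\|=F^{-1}(U_j)$, where $U_2,\dots,U_N$ are i.i.d.\ uniform on $(0,1)$. Put $G(t)=\#\{j:U_j\le t\}$, and let $U$ be the $k$-th smallest $U_j$. Then $B(z,r)$ contains $G(F(r))$ of the other samples, and $\rho=F^{-1}(U)$. Hence
\begin{equation}
U\le F(\rho),\qquad\text{and}\qquad F^\circ(\rho)\le U\ \text{ if }\rho>0.
\label{eq:quantile}
\end{equation}
For each $r>0$ we have $\Pr_z(\rho>r)=\Pr(U>F(r))\le k/(NF(r))$. Thus $\rho\to0$ and $\tau(\rho)\to0$ in probability. Define
\[
\theta=\Big|\log\frac{NU}{k}\Big|,\qquad
\Delta(a)=\sup_{a/N\le t\le1}\left\{\Big|\log\frac{G(t)+1}{Nt}\Big|+\frac1{G(t)+1}\right\}\quad(a>0),
\]
where an empty supremum is $0$.

\begin{lemma}
\label{lem:fluct}
For $q\ge2$ and $a\ge1$ we have $\|\Delta(a)\|_{L^q}\le C_qa^{-1/2}$ and $\|\theta\|_{L^q}\le C_qk^{-1/2}$. For every $a>0$ we have $\Delta(a)\le\Delta(1)+1+\log^+(1/a)$. Finally, $\E\log U=\psi(k)-\psi(N)$.
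\end{lemma}

Construct $\Delta_X$ and $\Delta_Y$ in the same way from the distances $\|X_j-x\|$ and $\|Y_j-y\|$, and put $\bar\Delta=\Delta+\Delta_X+\Delta_Y$. We never need independence between these three terms.

Let $t_0,t_x,t_y$ be the masses of the joint and marginal balls of radius $\rho$. We use the balls $B$ for~\eqref{eq:mix} and $B^\circ$ for~\eqref{eq:ksg}. Put $\lambda^*=\log(t_0/(t_xt_y))$. This is a value or a one-sided limit of $\lambda$, so for $0<r\le\infty$,
\begin{equation}
\lambda^-_r(z)\le\lambda^*\le\lambda^+_r(z)\qquad\text{whenever }\rho\le r.
\label{eq:between}
\end{equation}
In particular $\lambda^*\to\iota(z)$ in probability.

Let $a^*=ke^{-1-\theta-\tau(\rho)}$. By~\eqref{eq:quantile}, each of $t_0,t_x,t_y$ is at least $Ue^{-\tau(\rho)}>a^*/N$. We now compare the four terms of $\xi$ with these masses.
\begin{itemize}
\item The term $\log(n_x+1)$, or $\psi(n_x^\circ+1)$, is within $\Delta_X(a^*)$ of $\log(Nt_x)$. For an open ball this follows by taking a left limit in the radius. The same holds for $Y$.
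\item If $\rho>0$, then $\tilde k=k$, and both $U$ and $t_0$ lie in $[F^\circ(\rho),F(\rho)]$. So $\psi(\tilde k)$ is within $1/k+\theta+\tau(\rho)$ of $\log(Nt_0)$.
\item If $\rho=0$, then $\tilde k=G(t_0)\ge1$ and $|\psi(\tilde k)-\log(\tilde k+1)|\le3/(\tilde k+1)$. So $\psi(\tilde k)$ is within $3\Delta(a^*)$ of $\log(Nt_0)$.
\item $|\psi(N)-\log N|\le1/k$.
\end{itemize}
Adding these bounds,
\begin{equation}
|\xi-\lambda^*|\le\tau(\rho)+\theta+2/k+3\bar\Delta(a^*).
\label{eq:local}
\end{equation}
Since $\log^+(1/a^*)\le1+\theta+\tau_\infty(z)$, Lemma~\ref{lem:fluct} also gives
\begin{equation}
|\xi-\lambda^*|\le10\,\tau_\infty(z)+V,\qquad V:=20+10\,\theta+3\bar\Delta(1),\qquad\E_zV^2\le C.
\label{eq:envelope}
\end{equation}

\paragraph{Step 3: convergence of the mean.}
Let $\delta=\beta_k(\pi)\ind_\Omega$ in the setting of Theorem~\ref{thm:fixed}, and $\delta=0$ under the conditions of Theorem~\ref{thm:main}. Put $J=\int(\iota-\delta)\,dP$. We claim that
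\begin{equation}
\E\widehat I=\E\xi\longrightarrow J.
\label{eq:mean}
\end{equation}
By passing to subsequences, we may assume that $k\to\infty$ or that $k$ is constant. By~\eqref{eq:between} and~\eqref{eq:envelope},
\[
\lambda^-_\infty(z)-10\tau_\infty(z)-C\le\E_z\xi\le\lambda^+_\infty(z)+10\tau_\infty(z)+C .
\]
So it suffices to prove $\E_z\xi\to\iota(z)-\delta(z)$ for almost every regular $z$. Then~\eqref{eq:mean} follows by dominated convergence if $I(X;Y)<\infty$, and by Fatou's lemma otherwise.

If $\iota(z)=\infty$, then $\lambda^*$ is bounded below and tends to $\infty$ in probability, so $\E_z\xi\to\infty$ by~\eqref{eq:envelope}. Now suppose $\iota(z)<\infty$. Then $\xi$ is bounded in $L^2(\Pr_z)$, so convergence in distribution implies convergence of the mean.

If $k\to\infty$, then $a^*\to\infty$ in probability. Since $\bar\Delta$ is nonincreasing, Lemma~\ref{lem:fluct} shows that the right side of~\eqref{eq:local} tends to $0$ in probability. Thus $\xi\to\iota(z)$ in probability, as required. For constant $k$ there are three cases.

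\medskip\noindent
{\bf Case I: both $x$ and $y$ are atoms.} By (R1), $P(\{z\})>0$. So $\Pr_z(\rho=0)\to1$, and the law of large numbers gives $\xi\to\log\big(F(0)/(F_X(0)F_Y(0))\big)=\iota(z)$ in probability.

\medskip\noindent
{\bf Case II: neither is an atom.} Here $\rho>0$ almost surely. By~\eqref{eq:quantile}, $\log(Nt_0)=\log(NU)+o_P(1)$, and $\log(NU)$ is bounded in $L^2$. Also $t_x,t_y\to0$ in probability. Hence $Nt_x=Nt_0e^{-\lambda^*}/t_y\to\infty$ in probability, and likewise $Nt_y\to\infty$.

For each fixed $a\ge1$, the marginal terms of $\xi$ are therefore within $\bar\Delta(a)$ of $\log(Nt_x)$ and $\log(Nt_y)$, with probability tending to one. Letting $a\to\infty$ and using Lemma~\ref{lem:fluct}, we get
\[
\xi=\psi(k)-\log(Nt_0)+\lambda^*+o_P(1)=\iota(z)+\psi(k)-\log(NU)+o_P(1).
\]
The last remainder is bounded in $L^2$, and $\E\log(NU)\to\psi(k)$. So $\E_z\xi\to\iota(z)$.

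\medskip\noindent
{\bf Case III: exactly one is an atom,} say $x$. Again $\rho>0$ almost surely. By (R1) and (R3),
\begin{equation}
\frac{P(\{x\}\times B(y,r))}{F_Y(r)}\longrightarrow p:=e^{\iota(z)}P_X(\{x\})\in(0,1],
\label{eq:p}
\end{equation}
and the same limit holds for open balls. By the differentiation theorem, $p=\pi(z)$ for almost every such $z$. Since $\rho\to0$, both $n_x/N$ and $n_x^\circ/N$ tend to $P_X(\{x\})$ in probability.

To treat the $Y$-counts, put $S_j=NF_Y(\|Y_j-y\|)$, and call $j$ \emph{marked} if $X_j=x$. Fix $t>0$ and let $r_t=\sup\{r:F_Y(r)\le t/N\}$. Then $0<r_t\to0$ as $N\to\infty$, and $F_Y^\circ(r_t)\le t/N\le F_Y(r_t)$. The event $S_j\le t$ says that $Y_j$ lies in a certain ball of radius $r_t$ around $y$, either open or closed. By (R2) and~\eqref{eq:p},
\[
NF_Y(r_t)\to t,\qquad N\,\Pr_z(S_j\le t)\to t,\qquad N\,\Pr_z(S_j\le t,\ j\text{ marked})\to pt .
\]
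Thus the points $S_j$, with their marks, converge in distribution to a unit-rate Poisson process with independent Bernoulli$(p)$ marks. In particular, with probability tending to one, the samples with $S_j\le t$ have distinct $Y$-distances from $y$. By (R3), the expected number of unmarked samples in $B(z,r_t)$ is $o(NF(r_t))=o(1)$.

So, outside an event of vanishing probability, the following holds whenever at least $k$ marked samples have $S_j\le t$. The radius $\rho$ is the $Y$-distance of the $k$-th marked sample, and $n_y=n_y^\circ+1$ is the rank of that sample among all $Y$-distances. Letting $t\to\infty$, we see that $n_y$ and $n_y^\circ+1$ converge in distribution to $T=T_{k,p}$. The limit law of $\xi$ is therefore that of
\[
\psi(k)-\log P_X(\{x\})-\psi(T)\quad\text{for~\eqref{eq:ksg}},\qquad
\psi(k)-\log P_X(\{x\})-\log(T+1)\quad\text{for~\eqref{eq:mix}}.
\]
The $m$-th arrival $\Gamma_m$ of the Poisson process satisfies $\E\log\Gamma_m=\psi(m)$. The arrivals are independent of $T$, and $\Gamma_T$ is the $k$-th arrival of a Poisson process of rate $p$. Hence $\E\psi(T)=\E\log\Gamma_T=\psi(k)-\log p$. By~\eqref{eq:p}, the two limit laws have means $\iota(z)$ and $\iota(z)-\beta_k(p)$. This completes the proof of~\eqref{eq:mean}.

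\paragraph{Step 4: concentration.}
We show that for every neighborhood $\mathcal V$ of $J$ in $(-\infty,\infty]$,
\begin{equation}
\Pr(\widehat I\notin\mathcal V)=O(N^{-q})\qquad\text{for every }q.
\label{eq:rapid}
\end{equation}
Almost sure convergence then follows from the Borel--Cantelli lemma. For finite $J$, convergence in every $L^q$ follows because $|\widehat I|\le\Lambda$. We split the sample sizes into two classes.

\medskip\noindent
{\bf Sample sizes with $k\le N^{1/3}$.} We need a geometric lemma that holds in the presence of ties. Part (i) is the cone argument of Stone~\cite{Stone}, and part (ii) refines a bound in~\cite{GKOV}. Part (iii), which is used in Appendix~\ref{app:var}, follows the argument for ball systems of bounded overlap in~\cite{MTTV}.

\begin{lemma}
\label{lem:knn}
Let $z_1,\dots,z_N$ be points, not necessarily distinct, in a normed space of dimension at most $d$. Let $B_i$ be $B(z_i,r_i)$ or $B^\circ(z_i,r_i)$ with $0\le r_i<\infty$, and put $v_i=\#\{j:z_j\in B_i\}$. For $1\le m\le N$ and every point $w$:
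\begin{itemize}
\item[(i)] $\#\{i:w\in B_i,\ v_i\le m\}\le\gamma m$;
\item[(ii)] $\sum_{i:\,w\in B_i,\ v_i\ge m}1/v_i\le1+\gamma\log(N/m)$;
\item[(iii)] among the balls with $v_i\le m$, at most $3^d\gamma mN$ pairs intersect.
\end{itemize}
\end{lemma}

Delete $Z_j$ and recompute the other summands, leaving the term $\log N$ or $\psi(N)$ as it is. Let $D_j$ be the set of $i\ne j$ whose radius changes. If $i\in D_j$, then $B(Z_i,\rho_i)$ contains exactly $k$ samples other than the $i$-th, and $Z_j$ is one of them. By Lemma~\ref{lem:knn}(i),
\begin{equation}
|D_j|\le2\gamma k,\qquad\text{and each $i$ belongs to at most $k$ of the sets $D_j$.}
\label{eq:Dj}
\end{equation}
This holds whenever $k\le N-2$. Each summand with $i\in D_j\cup\{j\}$ changes by at most $2\Lambda$.

For any other $i$, each of the three counts in $\xi_i$ (namely $m_i$ and the two marginal counts) refers to an unchanged ball. The count decreases, by one, only if that ball contains the deleted sample. The corresponding term then changes by at most $3/v_i$, where $v_i$ is the old count plus one. By Lemma~\ref{lem:knn}(ii), these changes total at most $9(1+\gamma\log N)$.

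Hence replacing one sample changes $\widehat I$ by at most $Ck\log N/N$. The bounded differences inequality~\cite{BLM} gives
\[
\Pr\big(|\widehat I-\E\widehat I|>\epsilon\big)\le2\exp\Big(-\frac{\epsilon^2N}{C(k\log N)^2}\Big)\le2\exp\Big(-\frac{\epsilon^2N^{1/3}}{C\log^2N}\Big).
\]
Together with~\eqref{eq:mean}, this proves~\eqref{eq:rapid} for these sample sizes.

\medskip\noindent
{\bf Sample sizes with $k>N^{1/3}$.} We may assume there are infinitely many, so that $J=I(X;Y)$. Let $r_N(z)=F^{-1}(3k/N)+1/N$, which tends to $0$ on the support of $P$. Write $[u]$ for the point of $[-\Lambda,\Lambda]$ nearest to $u$, and define the deterministic functions
\[
b_N^\pm(z)=\big[\lambda^\pm_{r_N(z)}(z)\pm\tau_{r_N(z)}(z)\big]\pm2\Lambda\,\ind\{\tau_\infty(z)>\tfrac16\log N\}.
\]
Fix $0<\epsilon<1$. We claim that, uniformly in regular $z$ and for every $q$,
\begin{equation}
\Pr_z\big(b_N^-(z)-\epsilon\le\xi\le b_N^+(z)+\epsilon\big)\ge1-O(N^{-q}).
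\label{eq:sandwich}
\end{equation}
If $\tau_\infty(z)>\frac16\log N$, this follows from $|\xi|\le\Lambda$. Otherwise we use Lemma~\ref{lem:fluct} and Markov's inequality. Except with probability $O(N^{-q})$, they give
\[
\theta\le\epsilon/3\qquad\text{and}\qquad3\bar\Delta(e^{-2}N^{1/6})\le\epsilon/3 .
\]
On this event $U\le3k/N$, so $\rho\le r_N(z)$; also $a^*\ge e^{-2}N^{1/6}$. Now~\eqref{eq:sandwich} follows from~\eqref{eq:between}, \eqref{eq:local} and $|\xi|\le\Lambda$.

By a union bound over the samples, except with probability $O(N^{-q})$ for every $q$,
\[
\frac1N\sum_{i=1}^Nb_N^-(Z_i)-\epsilon\le\widehat I\le\frac1N\sum_{i=1}^Nb_N^+(Z_i)+\epsilon .
\]
Each average consists of i.i.d.\ terms bounded by $3\Lambda$. By Hoeffding's inequality it is within $\epsilon$ of its mean, except with probability $2\exp(-N\epsilon^2/(18\Lambda^2))$.

It remains to find the limits of the means. By~\eqref{eq:tails}, the indicator term in $b_N^\pm$ has mean at most $2\gamma\Lambda N^{-1/6}\to0$. The other term tends to $\iota$ almost everywhere. It lies between $\lambda^-_\infty-\tau_\infty$ and $\lambda^+_\infty+\tau_\infty$. So $\int b_N^\pm\,dP\to I(X;Y)$, by dominated convergence when $I(X;Y)<\infty$ and by Fatou's lemma otherwise. This proves~\eqref{eq:rapid}, and with it Theorem~\ref{thm:fixed} and the sufficiency in Theorem~\ref{thm:main}.

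\paragraph{Step 5: necessity.}
Suppose $k/N\ge c>0$ along a subsequence. Take a nondegenerate Gaussian $P$ with $I(X;Y)>2+\log(1/c)$. Almost surely there are no ties, so $\tilde k_i=k$, $n_{x,i},n_{y,i}\ge k$ and $n^\circ_{x,i},n^\circ_{y,i}\ge k-1$. Along the subsequence both estimators are then at most $1+\log(N/k)<I(X;Y)-1$.

Suppose instead that $k_N\not\to\infty$, so that $k$ is constant along a subsequence. Take $X$ constant and $Y$ standard Gaussian. Almost surely $n_{x,i}=N-1$ and $n_{y,i}=k$. Along the subsequence $\Imix$ equals the negative constant $\psi(k)-\log(k+1)$, whereas $I(X;Y)=0$. \qed

\subsection{Proof of Lemma~\ref{lem:ties}}

We attach to each point the space of directions in which $\mu$ is locally flat. The idea of assigning a linear space to almost every point of a general measure is familiar in geometric measure theory; compare~\cite{AM}.

Fix a Euclidean inner product, with norm $|\cdot|$, and let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|$. Choose $\kappa$ with $|\cdot|\le\kappa\|\cdot\|$ and $|\cdot|\le\kappa\|\cdot\|_*$. For $z$ in the support of $\mu$, let $\Av_{z,r}$ denote the $\mu$-average over $w\in B(z,r)$, and define
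\[
\sigma_z(g)=\limsup_{r\downarrow0}\Av_{z,r}\frac{|\langle g,w-z\rangle|}{r}.
\]
This is a finite seminorm in $g$. It is Borel in $z$, since by right-continuity we may restrict $r$ to the rationals. Let $\Pi_z$ be the orthogonal projection onto its kernel, and put $\Pi_z=0$ off the support. On the support,
\[
|g-\Pi_zg|=\lim_{m\to\infty}\ \inf_{h\text{ rational}}\big(|g-h|+m\,\sigma_z(h)\big),
\]
so $z\mapsto\Pi_z$ is Borel by polarization. Expanding in an orthonormal basis of the kernel gives, at every point of the support,
\begin{equation}
\Av_{z,r}\frac{|\Pi_z(w-z)|}{r}\longrightarrow0\qquad(r\downarrow0).
\label{eq:flat}
\end{equation}

Now fix any sphere $S=\{w:\|w-z\|=r\}$ with $r>0$. For $w\in S$, let $g(w)$ be a Borel choice of subgradient of the norm at $w-z$. Thus $\|g(w)\|_*=1$ and $\langle g(w),w-z\rangle=r$. Put $g=0$ off $S$. For $w\in S$ and every $w'$ we have
\begin{equation}
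|\langle g(w),w'-w\rangle|\le\|g(w')-g(w)\|_*\,\|w'-w\|.
\label{eq:normal}
\end{equation}
This is immediate if $w'\notin S$. If $w'\in S$, it follows from $\langle g(w),w'-w\rangle\le0\le\langle g(w'),w'-w\rangle$.

By~\eqref{eq:normal}, $\sigma_w(g(w))=0$ at every Lebesgue point $w\in S$ of $g$. So for $\mu$-a.e.\ $w\in S$ we have $\Pi_wg(w)=g(w)$, and therefore
\[
r=\langle g(w),\Pi_w(w-z)\rangle\le\kappa\,|\Pi_z(w-z)|+\kappa^2r\,\|\Pi_w-\Pi_z\|_{\rm op}.
\]
Integrating over $S$, we obtain for every $z$ in the support and every $r>0$
\[
\frac{\mu(S)}{\mu(B(z,r))}\le\kappa\Av_{z,r}\frac{|\Pi_z(w-z)|}{r}+\kappa^2\Av_{z,r}\|\Pi_w-\Pi_z\|_{\rm op}.
\]
As $r\downarrow0$, the first term tends to $0$ by~\eqref{eq:flat}. The second tends to $0$ whenever $z$ is a Lebesgue point of $\Pi$, which holds $\mu$-a.e. \qed

\subsection{Proof of Lemma~\ref{lem:max}}

By a volume bound, the unit sphere is covered by at most $5^d$ open balls of radius $1/2$. Classify nonzero vectors $u$ by the first of these balls that contains $u/\|u\|$, and let $\{0\}$ be one more class. There are at most $\gamma$ classes. If $u,v$ are in the same class and $0<\|u\|\le\|v\|$, then
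\begin{equation}
\|v-u\|\le\big(\|v\|-\|u\|\big)+\|u\|\,\Big\|\frac v{\|v\|}-\frac u{\|u\|}\Big\|<\|v\|.
\label{eq:cone}
\end{equation}

We adapt the Besicovitch covering argument. As functions of $(z,r)$ with $r>0$, the mass $\nu(B(z,r))$ is upper semicontinuous and $\mu(B^\circ(z,r))$ is lower semicontinuous. Hence
\[
K_m=\big\{(z,r):\|z\|\le m,\ 1/m\le r\le m,\ \nu(B(z,r))\ge t\mu(B^\circ(z,r))\big\}
\]
is compact. Successively choose $(z_i,r_i)\in K_m$ with $r_i$ maximal subject to $z_i\notin\bigcup_{j<i}B^\circ(z_j,r_j)$. The centers are bounded and $1/m$-separated, so the process stops. The chosen open balls then cover the projection $K_m'$ of $K_m$ onto the first coordinate.

For $i\ne j$ we have $\|z_i-z_j\|\ge\max\{r_i,r_j\}>0$. By~\eqref{eq:cone}, if $w$ lies in both closed balls, then $z_i-w$ and $z_j-w$ are in different classes. So no point lies in more than $\gamma$ of the closed balls, and
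\[
\mu(K_m')\le\sum_i\mu(B^\circ(z_i,r_i))\le\frac1t\sum_i\nu(B(z_i,r_i))\le\frac\gamma t .
\]
Let $m\to\infty$. \qed

\subsection{Proof of Lemma~\ref{lem:fluct}}

Put $n=N-1$, $R(t)=(G(t)+1)/(Nt)$ and $A(a)=\sup_{a/N\le t\le1}|R(t)-1|$. We have
\[
|R(t)-1|\le\Big|\frac{G(t)}{nt}-1\Big|+\frac1{Nt}.
\]
The process $G(t)/(nt)$ is a martingale as $t$ decreases. For $nt\ge1/2$, Rosenthal's inequality gives $\|G(t)-nt\|_{L^q}\le C_q\sqrt{nt}$. By Doob's inequality, $\|A(a)\|_{L^q}\le C_qa^{-1/2}$ for $a\ge1$.

Let $W=\max\{1,\sup_{0<t\le1}1/R(t)\}$. If $W>u\ge2$, then some $t$ has $Nt>u$ and $R(t)<1/2$, so $A(u)>1/2$. Thus $\Pr(W>u)\le C_qu^{-q/2}$ for every $q$, and every moment of $W$ is bounded uniformly in $N$. Since $|\log R|\le|R-1|\max\{1,1/R\}$, we have $\Delta(a)\le W\,(A(a)+1/a)$. The Cauchy--Schwarz inequality gives the moment bound for $\Delta(a)$.

If $a<1$ and $a/N\le t\le1/N$, then $1\le R(t)\le R(1/N)/a$. This gives $\Delta(a)\le\Delta(1)+1+\log(1/a)$.

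Finally, by R\'enyi's representation of order statistics, $-\log U$ has the law of $\sum_{j=k}^{N-1}E_j/j$, where the $E_j$ are i.i.d.\ standard exponential. Its mean is $\psi(N)-\psi(k)$, which is within $1/k$ of $\log(N/k)$. By the Marcinkiewicz--Zygmund and Minkowski inequalities, its centered $L^q$ norm is at most $C_q(\sum_{j\ge k}j^{-2})^{1/2}\le C_qk^{-1/2}$. \qed

\subsection{Proof of Lemma~\ref{lem:knn}}

(i) Group the indices in question by the class of $z_i-w$. In each group choose $i$ with $\|z_i-w\|$ largest. By~\eqref{eq:cone}, every $j$ in the group has $\|z_j-z_i\|\le\|w-z_i\|$, and so $z_j\in B_i$. Hence the group has at most $v_i\le m$ members.

(ii) Write $1/v_i=1/N+\int_m^N\ind\{v_i\le t\}\,t^{-2}\,dt$, sum over $i$, and apply (i) for each $t$.

(iii) Consider only balls with $v_i\le m$. By (i), no point lies in more than $\gamma m$ of them. It suffices to show that each $B_i$ meets at most $3^d\gamma m$ such balls $B_j$ with $r_j\ge r_i$. If $r_i=0$, this follows from (i). Otherwise, shrink each such $B_j$ by the factor $r_i/r_j$ toward a point of $B_i\cap B_j$. The result is a ball of radius $r_i$ contained in $B_j\cap B(z_i,3r_i)$. No point lies in more than $\gamma m$ of the shrunken balls, and comparing volumes gives the bound. \qed

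\section{Proof of Theorem~\ref{thm:var}}
\label{app:var}

\paragraph{Upper bound.}
Put $L=\log(eN/k)$. Since $\tilde k_i,n_{x,i},n_{y,i}\in[k,N-1]$, the estimator takes values in an interval of length at most $3L$. This proves the bound when $k>N/4$, so assume $k\le N/4$. It suffices to show that each of
\[
\sum_i\psi(\tilde k_i),\qquad\sum_i\log(n_{x,i}+1),\qquad\sum_i\log(n_{y,i}+1)
\]
has variance at most $CkNL^2$. We use the Efron--Stein inequality~\cite{BLM} in the form $\Var S\le\sum_j\E(S-S^{(j)})^2$, where $S^{(j)}$ is any function of the samples other than $Z_j$. We always obtain $S^{(j)}$ by deleting $Z_j$ and recomputing.

Consider first $S=\sum_i(\psi(\tilde k_i)-\psi(k))$. The deletion removes one term, of size at most $L$. It changes at most $m_j$ other terms, each by at most $3/(m_j+1)$. So $\Var S\le N(L+3)^2$.

By symmetry it remains to treat the $X$-counts. For $z=(x,y)$ put
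\[
h(z,r)=\log^+\frac{NP_X(B(x,r))}{k}\in[0,L].
\]
Let $n_i(r)=\#\{j\ne i:\|X_j-X_i\|\le r\}$ and $e_i(r)=\log\big((n_i(r)+1)/k\big)-h(Z_i,r)$. Then
\[
\sum_i\log(n_{x,i}+1)=N\log k+H+\mathcal E,\qquad H=\sum_ih(Z_i,\rho_i),\qquad\mathcal E=\sum_ie_i(\rho_i).
\]

\emph{The term $\mathcal E$.} Let $e_i^*=\sup\{|e_i(r)|:n_i(r)\ge k\}$. In the notation of Step~2, with $G_X$ the counting function for the $X$-distances, we have $e_1^*\le\Delta_X(k)$. Indeed, the bound is immediate at radii with $NF_X(r)\ge k$. At the other radii with $n_1(r)\ge k$, we have $0\le e_1(r)\le\log\big((G_X(k/N)+1)/k\big)$. By Lemma~\ref{lem:fluct}, $\E(e_i^*)^2\le C/k$.

After $Z_j$ is deleted, the new $X$-count at the new radius is still at least $k$. It differs by at most one from the undeleted count at that radius. So the recomputed $i$-th term has absolute value at most $e_i^*+1/k$. For $i\notin D_j\cup\{j\}$ the radius is unchanged. The term then changes by at most $2/(n_{x,i}+1)$, and only if $X_j\in B(X_i,\rho_i)$. Lemma~\ref{lem:knn}(ii) with $m=k$ gives
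\[
|\mathcal E-\mathcal E^{(j)}|\le e_j^*+\sum_{i\in D_j}(2e_i^*+1/k)+CL .
\]
By the Cauchy--Schwarz inequality and both parts of~\eqref{eq:Dj},
\[
\sum_j\Big(\sum_{i\in D_j}(2e_i^*+1/k)\Big)^2\le2\gamma k^2\sum_i(2e_i^*+1/k)^2 .
\]
The right side has mean at most $CkN$. Hence $\Var\mathcal E\le C(kN+NL^2)$.

\emph{The term $H$.} Here we use the following lemma.

\begin{lemma}
\label{lem:layer}
Let $\phi(z,r)\in\{0,1\}$ be Borel and nondecreasing in $r$. Then $\Var\sum_i\phi(Z_i,\rho_i)\le CkN$.
\end{lemma}

We have $H=\int_0^L\sum_i\ind\{h(Z_i,\rho_i)>t\}\,dt$. By Minkowski's inequality and the lemma, $\Var H\le CkNL^2$. This proves the upper bound.

\paragraph{Lower bound.}
Let $k\le c_0N$ with $c_0$ small. Put $M=\lfloor N/(4k)\rfloor$ and $\eta=1/(3M+4)$. Choose unit vectors $u\in\cX$ and $v\in\cY$. For $1\le\ell\le M+1$, let \emph{pair} $\ell$ consist of the two points $3\ell\,(\eta u,v)$ and $(3\ell+1)(\eta u,v)$. Give mass $2k/N$ to each of the first $M$ pairs and the remaining mass to the last pair. Within each pair, split the mass equally between its two atoms.

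The $X$-coordinates of the atoms are distinct and have diameter less than $1$, while distinct atoms are at distance at least $1$. So $n_{x,i}=N-1$ if $\rho_i>0$, and $n_{x,i}=m_i$ if $\rho_i=0$.

Let $N_\ell$ be the number of samples in pair $\ell$. Call $\ell\in\{2,\dots,M-1\}$ \emph{active} if
\[
2k+2\sqrt k\le N_\ell\le2k+4\sqrt k,\qquad N_{\ell-1}\ge k+1,\qquad N_{\ell+1}\ge k+1.
\]
The probability of this event is bounded below by a positive absolute constant. To see this, take any sequence of admissible $(k,N)$ and pass to a subsequence of one of three types. If $k\to\infty$, use the central limit theorem for $N_\ell$ and Chebyshev's inequality for $N_{\ell\pm1}$. If $k$ is constant and $N\to\infty$, use the joint Poisson limit of the three counts. If both are constant, the probability is a positive constant.

Condition on the pair that contains each sample, and on the exact positions of the samples in pairs that are not active. For active $\ell$, the numbers $s_\ell$ of samples at the first atom of the pair are then independent, with laws $\Bino(N_\ell,1/2)$.

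Both neighbors of an active pair $\ell$ contain at least $k+1$ samples. So for a sample outside pair $\ell$, neither its joint ball nor its $Y$-ball reaches pair $\ell$, and its summand does not depend on $s_\ell$. A sample inside pair $\ell$ has radius $0$ or $1$. If its atom carries $s$ samples, then
\[
\xi_i=\begin{cases}\psi(k)-\log N_\ell=O(1),&s\le k,\\[2pt]
\psi(s-1)+\log N-2\log s=\log(N/k)+O(1),&s\ge k+1,\end{cases}
\]
with absolute implied constants, because $N_\ell\le6k$. Conditionally, $N\Imix$ is thus a constant plus a sum of independent contributions, one from each active pair.

The events $\{k<s_\ell<N_\ell-k\}$ and $\{k/2\le s_\ell\le k\}$ have positive conditional probability for every $k\ge1$. By the central limit theorem, both probabilities are bounded below by a positive absolute constant. The contribution of pair $\ell$ is $N_\ell\log(N/k)+O(k)$ on the first event, and at most $(N_\ell-k/2)\log(N/k)+O(k)$ on the second. If $c_0$ is small enough, these differ by at least $(k/4)\log(N/k)$.

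Each active pair therefore adds at least $c\,k^2\log^2(N/k)$ to the conditional variance. The variance is at least the expected conditional variance, so
\[
\Var\big[N\Imix\big]\ge c'(M-2)\,k^2\log^2(N/k)\ge c''kN\log^2(eN/k).\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:layer}}

Let $\mathcal B(z)=\{w:\phi(z,\|w-z\|)=0\}$. This set is empty, a ball centered at $z$, or the whole space. The event $A_i=\{\phi(Z_i,\rho_i)=1\}$ occurs exactly when fewer than $k$ of the other samples lie in $\mathcal B(Z_i)$. On $A_i$, that set is not the whole space.

Let $\mathcal I$ be the event that $\mathcal B(Z_1)$ and $\mathcal B(Z_2)$ intersect. By Lemma~\ref{lem:knn}(iii) and exchangeability,
\[
\Pr(A_1\cap A_2\cap\mathcal I)\le\frac{2\cdot3^d\gamma k}{N-1}.
\]

Put $q_n(z)=\Pr\big(\Bino(n,P(\mathcal B(z)))<k\big)$, so that $\Pr(A_1)=\E q_{N-1}(Z_1)$. Condition on $Z_1,Z_2$ with $\mathcal B(Z_1)$ and $\mathcal B(Z_2)$ disjoint, and count the samples $Z_3,\dots,Z_N$ in these two sets. Given the first count, the second is binomial and is stochastically decreasing in the first. So the events that the two counts are below $k$ are negatively correlated. Since $A_1\cap A_2$ implies both events,
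\[
\Pr(A_1\cap A_2\cap\mathcal I^c)\le\E\big[q_{N-2}(Z_1)\,q_{N-2}(Z_2)\big]=\big(\E q_{N-2}(Z_1)\big)^2 .
\]
With $p=P(\mathcal B(z))$, we have
\[
q_{N-2}(z)-q_{N-1}(z)=p\,\Pr\big(\Bino(N-2,p)=k-1\big)=\frac{k}{N-1}\Pr\big(\Bino(N-1,p)=k\big)\le\frac k{N-1}.
\]
Combining the last three displays,
\[
\Pr(A_1\cap A_2)-\Pr(A_1)^2\le\frac{(2\cdot3^d\gamma+2)\,k}{N-1}.
\]
Therefore $\Var\sum_i\ind_{A_i}\le N+(2\cdot3^d\gamma+2)kN$. \qed

\end{document}
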